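\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\im}{im}
\newcommand{\cS}{\mathcal S}
\newcommand{\As}{\mathscr A}
\newcommand{\Cs}{\mathscr C}
\newcommand{\Heis}{\mathcal Heis}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Periodic equivalences as idempotent truncations]{Periodic equivalences for symmetric groups as idempotent truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

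\begin{abstract}
Hone, Klein, Pauwels, Sherman, Yacobi and Zhang found that Tate cohomology for a generic shifted cyclic subgroup realizes the periodic equivalences between representations of $S_n$ and $S_{n-p^r}$ in characteristic $p$, and commutes with the categorical Heisenberg action. We give a short proof. The Tate complex of a single permutation module splits over its endomorphism algebra, and this makes Tate cohomology an idempotent truncation on the whole stable subcategory. We also treat their variant for semisimplification functors: we prove it for $r=1$, give a counterexample for each $r\geq2$, and prove a substitute for semi-exact functors.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, the representations of $S_n$ whose labels have a long first row depend periodically on $n$. Henke and Koenig \cite{HK}, and later Harman \cite{Har}, expressed this through equivalences between subcategories of $\Rep S_n$ and $\Rep S_{n-p^r}$. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{OTI} discovered that these equivalences extend to all representations by a formula from linear algebra. The extensions belong to their family of \emph{OTI functors}, which commute with categorical Heisenberg actions. In this paper we give short proofs of both facts.

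\subsection{The periodic equivalences}\label{ss:setup}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. Fix $q=p^r$ with $r\geq1$, and integers
\[
0\leq m<q,\qquad N\geq 2m,\qquad n=N+q.
\]
For $d\in\{n,N\}$, let $\Lambda_d$ be the set of partitions $\lambda\vdash d$ with $\lambda_1\geq d-m$. Subtracting $q$ from the first part gives a bijection $\lambda\mapsto\lambda^-$ from $\Lambda_n$ to $\Lambda_N$. Let $\cS_d\subseteq\Rep S_d$ be the full subcategory generated under direct sums, kernels and cokernels by the permutation modules $M^\lambda$, $\lambda\in\Lambda_d$. For the largest permitted value, $m=\min(q-1,\lfloor N/2\rfloor)$, the sets $\Lambda_n$ and $\Lambda_N$ are exactly the $q$-stable and the $q$-truncated partitions of \cite[\S6.1]{OTI}.

Let $S_q$ permute $Q=\{N+1,\dots,n\}$, and let $A=\langle g_1,\dots,g_r\rangle\cong C_p^r$ be a transitive subgroup. Choose $\mathbb F_p$-linearly independent scalars $a_1,\dots,a_r\in\Bbbk$ and put
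\[
z=a_1(g_1-1)+\dots+a_r(g_r-1).
\]
Then $z^p=0$, and $z$ commutes with $S_N$. Here is the first theorem of \cite{OTI}, with its range made explicit.

\begin{thmA}\label{A}
Let $\Phi:\Rep S_n\to\Rep S_N$ be either of the functors
\[
\frac{\ker z}{\ker z\cap\im z},\qquad\frac{\ker z}{\im z^{p-1}}.
\]
\begin{enumerate}
\item $\Phi$ restricts to an exact functor $\cS_n\to\cS_N$, which sends $M^\lambda,S^\lambda,D^\lambda$ to $M^{\lambda^-},S^{\lambda^-},D^{\lambda^-}$. Unless $p=2$ and $N=2m>0$, this restriction is an equivalence, namely the periodic equivalence.
\item As $n$ varies, $\Phi$ commutes with the categorical $\widehat{\mathfrak{sl}}_p$-action on $\bigoplus_n\Rep S_n$.
\end{enumerate}
\end{thmA}

Here $S^\lambda$ is the Specht module, and $D^\lambda$ is the simple module, read as $0$ for $p$-singular $\lambda$. As in \cite{Har}, the periodic equivalence is the exact functor extending the identification of permutation modules that matches the double coset bases of their Hom spaces. It is unique by Corollary~\ref{cor:modules}. We do not assume that it exists.

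The exceptional case does not arise for $\lambda_1\gg q$, as in the introduction of \cite{OTI}. It does lie on the boundary of the range in \cite[\S8.5]{OTI}, and it must be excluded, because $\cS_n$ then has one more simple object than $\cS_N$. The smallest example is $q=2$, $n=4$.

\subsection{Why is $\Phi$ exact?}
The category $\cS_n$ consists of the modules over a quotient $B_n$ of $\Bbbk S_n$. Our key step, Proposition~\ref{prop:key}, produces an algebra homomorphism
\[
\Bbbk\times\operatorname{Mat}_p(\Bbbk)\longrightarrow B_n,\qquad(0,J)\longmapsto z,
\]
where $J$ is a nilpotent Jordan block of size $p$. If $e$ is the image of $(1,0)$, then $\Phi(V)=eV$ for all $V\in\cS_n$ at once. Exactness is immediate, and the equivalence follows by counting simple modules.

The argument in \cite{OTI} lifts $\Phi$ to strict polynomial functors, extends an equivalence of tilting categories, compares three derived functors of a non-exact functor, and descends along a Serre quotient. We replace these steps by one dimension shift, Lemma~\ref{lem:split}, applied to one complex. The only results quoted for Theorem~\ref{A}(1) are the textbook facts in Section~\ref{s:prelim}.

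The two preparatory steps are known, and we include their short proofs. The first is a double centralizer property, in the tradition of Erdmann \cite{Erd}; Donkin \cite{Don2} proves such results in greater generality. The second is periodicity for permutation modules \cite{HK,Har}, for which we use the fixed point argument of \cite[\S6.2]{OTI}.

\subsection{Categorical actions}
For $H\subseteq S_q$, a linear functor $\varphi$ from $\Rep H$ to an abelian category $\As$ is called a \emph{CF functor} in \cite{OTI} if it kills all modules induced from non-transitive subgroups. Suppose that a locally finite abelian category $\Cs$ carries a degenerate Heisenberg action by functors $E$ and $F$. Then $S_q$ acts on $E^q$, and the OTI functor attached to $\varphi$ is
\[
\Phi_\varphi=(1\boxtimes\varphi)\circ E^q:\Cs\longrightarrow\Cs\boxtimes\As.
\]
For symmetric groups, $E$ is restriction. Theorem~\ref{A}(2) is a special case of the second theorem of \cite{OTI}, which we prove for every central charge.

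\begin{thmA}\label{B}
\leavevmode
\begin{enumerate}
\item For every CF functor $\varphi$, the functor $\Phi_\varphi$ is a morphism of Heisenberg actions.
\item Let $\varphi:\Rep C_p\to\Ver_p$ be semisimplification. On replacing objects of $\Ver_p$ by their dimensions, $\Phi_\varphi$ induces the endomorphism $[E]^p$ of $K_0(\Cs)/p$.
\end{enumerate}
\end{thmA}

We use the same structure maps, Mackey decomposition and relative trace as \cite[\S9]{OTI}. The saving comes from defining the Mackey map by Frobenius reciprocity. It is then equivariant by construction, and a row operation shows that it is invertible.

\subsection{How far Theorem~\ref{A} can be strengthened}
The third theorem of \cite{OTI} asserts that $\Phi_\varphi$ also restricts to the periodic equivalence when $\varphi$ is the semisimplification of $\Rep H$, for $A\subseteq H\subseteq S_q$. This is true for $r=1$, apart from the exceptional case above, but false for every $r\geq2$.

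Following Sherman \cite{She}, call an additive functor \emph{semi-exact} if it preserves a short exact sequence whenever it preserves either the monomorphism or the epimorphism in that sequence.

\begin{thmA}\label{C}
Let $A\subseteq H\subseteq S_q$.
\begin{enumerate}
\item Let $\varphi$ be a CF functor for $H$. If $r=1$, or if $\varphi$ is semi-exact, then $\Phi_\varphi\cong\Phi\boxtimes\varphi(\one)$ on $\cS_n$.
\item If $r\geq2$ and $m\geq p$, then some $V\in\cS_n$ has, over $H$, a nontrivial indecomposable summand of dimension prime to $p$. Hence the conclusion of \textup{(1)} fails for semisimplification.
\end{enumerate}
\end{thmA}

Part (2) also disproves the branching corollary of \cite{OTI} for $r\geq2$. On the other hand, Coulembier and Flake have constructed a symmetric monoidal CF functor $\Rep A\to\Ver_{p^r}$ \cite{CF1,CF2}, which is semi-exact by \cite{She}. Combined with these works, part (1) gives a symmetric monoidal extension of the periodic equivalence for every $r$. We do not treat the results of \cite{OTI} on polynomial functors or the Glauberman correspondence.

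\subsection{Roadmap}
Section~\ref{s:prelim} collects background, and Section~\ref{s:perm} treats permutation modules. Section~\ref{s:period} proves Theorem~\ref{A}(1), and Section~\ref{s:other} proves Theorem~\ref{C}. Section~\ref{s:heis}, which depends only on Section~\ref{s:prelim}, proves Theorems~\ref{B} and~\ref{A}(2).

\section{Preliminaries}\label{s:prelim}

All modules are finite-dimensional, and all categories and functors are $\Bbbk$-linear.

\subsection{The shifted cyclic subgroup}\label{ss:shift}
Put $R=\Bbbk[z]/(z^p)$. Suppose that an $R$-module decomposes as $V=V'\oplus V''$, with $zV'=0$ and $V''$ free. Then the inclusion of $V'$ and the projection onto $V'$ induce mutually inverse isomorphisms between $V'$ and each of
\[
\ker z/(\ker z\cap\im z),\qquad\ker z/\im z^{p-1},\qquad\ker z^{p-1}/\im z.
\]
In particular, an endomorphism of $V$ acts on all three through its block $V'\to V'$.

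\begin{lemma}\label{lem:free}
An $A$-module induced from a proper subgroup $A'$ is free over $R$. Thus both formulas in Theorem~\ref{A} define CF functors for $A$.
\end{lemma}

\begin{proof}
Inducing in stages, we may assume that $A'$ is the kernel of a surjection $\chi:A\to\mathbb F_p$. Every $A'$-module is filtered by trivial modules, so it suffices to treat $\Bbbk[A/A']=\Bbbk[t]/(t^p)$, on which $g$ acts as $(1+t)^{\chi(g)}$. Here $z$ acts as $\sum_ia_i\chi(g_i)\,t$ plus higher powers of $t$. The coefficient of $t$ is nonzero, so $z$ has a single Jordan block.
\end{proof}

\subsection{Quasi-hereditary algebras}
Write $L(\lambda),\Delta(\lambda),\nabla(\lambda)$ for the simple, standard and costandard modules of a quasi-hereditary algebra $\Sigma$. The last two families are determined by the order on the first. A module is \emph{tilting} if it has both a $\Delta$-filtration and a $\nabla$-filtration. We use the following facts; see \cite{Don1}, especially its Appendix, and \cite{Gre}.
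\begin{enumerate}
\item[(Q1)] $\Sigma$ has finite global dimension.
\item[(Q2)] $\Ext^j(\Delta(\lambda),\nabla(\mu))=0$ unless $j=0$ and $\lambda=\mu$, when it is spanned by a map with image $L(\lambda)$. A module $X$ has a $\nabla$-filtration if and only if $\Ext^1(\Delta(\lambda),X)=0$ for all $\lambda$, and dually for $\Delta$-filtrations.
\item[(Q3)] Let $\xi\in\Sigma$ be an idempotent such that $\Lambda=\{\lambda:\xi L(\lambda)\neq0\}$ is upward closed. Then $\xi\Sigma\xi$ is quasi-hereditary with poset $\Lambda$, and its simple, standard and costandard modules are $\xi L(\lambda),\xi\Delta(\lambda),\xi\nabla(\lambda)$. These vanish for $\lambda\notin\Lambda$.
\item[(Q4)] If $\dim U\geq d$, the Schur algebra $\Sigma=\End_{S_d}(U^{\otimes d})$ is quasi-hereditary for the dominance order on partitions of $d$, and $L(\lambda)$ has highest weight $\lambda$. The module $U^{\otimes d}$ is tilting, and $\End_\Sigma(U^{\otimes d})=\Bbbk S_d$.
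\end{enumerate}

\subsection{Symmetric groups}\label{ss:james}
By \cite[4.10, 17.18]{Jam}, $S^\lambda$ is the common kernel of all maps $M^\lambda\to M^\mu$ with $\mu\rhd\lambda$. Dually, $(S^\lambda)^\perp$ is the sum of the images of all maps $M^\mu\to M^\lambda$ with $\mu\rhd\lambda$. The image $D^\lambda$ of $S^\lambda$ in $M^\lambda/(S^\lambda)^\perp$ is nonzero exactly when $\lambda$ is $p$-regular. The nonzero $D^\lambda$ are the distinct simple modules, and every composition factor $D^\mu$ of $M^\lambda$ has $\mu\unrhd\lambda$ \cite[\S\S11--12]{Jam}.

\subsection{Deligne products}\label{ss:deligne}
The functor $\Phi_\varphi$ is defined by means of the following formalism \cite[\S3.2]{CF1}. Realize $\Cs$ as the finite-dimensional comodules over a coalgebra. An object of $\Cs\boxtimes\As$ is an object of $\As$ with an action of the dual of a finite-dimensional subcoalgebra, and $1\boxtimes\varphi$ applies $\varphi$ to the underlying object. An exact endofunctor $G$ of $\Cs$ extends to a functor $G\boxtimes1$. There are isomorphisms $(1\boxtimes\varphi)(G\boxtimes1)\cong(G\boxtimes1)(1\boxtimes\varphi)$, natural in $G$ and compatible with composition. We suppress them and write $G$ for $G\boxtimes1$.

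\section{OTI functors on permutation modules}\label{s:perm}

\subsection{Truncated tensor space}
For $d\in\{n,N\}$, let $W_d$ be the set of words of length $d$ in the letters $1,\dots,n$ having at most $m$ entries different from $1$. Put
\[
T_d=\Bbbk W_d,\qquad P_d=\End_{S_d}(T_d),\qquad B_d=\im\big(\Bbbk S_d\to\End_\Bbbk(T_d)\big).
\]
Let $\xi_\alpha$ be the projection onto the words of content $\alpha$. These projections decompose $T_d$ into permutation modules $M^\lambda$ with $\lambda\in\Lambda_d$, each of which occurs.

\begin{lemma}\label{lem:double}
The algebra $P_d$ is quasi-hereditary with poset $\Lambda_d$, the $P_d$-module $T_d$ is tilting, and $B_d=\End_{P_d}(T_d)$.
\end{lemma}

\begin{proof}
Take $U=\Bbbk^n$ in (Q4), and let $\xi\in\Sigma$ be the projection onto the weights $\alpha$ with $\alpha_1\geq d-m$. Then $T_d=\xi U^{\otimes d}$ and $P_d=\xi\Sigma\xi$. Moreover $\xi L(\lambda)\neq0$ exactly for $\lambda$ in the upward closed set $\Lambda_d$. So (Q3) gives the first two claims.

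For the third, it suffices by (Q4) to show that $\Hom_\Sigma(X,Y)\to\Hom_{P_d}(\xi X,\xi Y)$ is onto when $X$ is $\Delta$-filtered and $Y$ is $\nabla$-filtered. By (Q2), both sides are exact in such $X$ and $Y$, so we may take $X=\Delta(\lambda)$ and $Y=\nabla(\mu)$. The target is then zero unless $\lambda=\mu\in\Lambda_d$. In that case it is spanned by the restriction of the map with image $L(\lambda)$.
\end{proof}

\begin{cor}\label{cor:modules}
The category $\cS_d$ consists of all $B_d$-modules. An exact functor $G$ on $\cS_d$ is determined up to isomorphism by $G(T_d)$ with its $P_d$-action.
\end{cor}

\begin{proof}
Every object of $\cS_d$ is a $B_d$-module. Conversely, applying $\Hom_{P_d}(-,T_d)$ to a free presentation of $T_d$ exhibits $B_d$ as the kernel of a map between sums of copies of $T_d$. So $\cS_d$ contains $B_d$, and hence all $B_d$-modules. If $G$ is exact, then $G\cong G(B_d)\otimes_{B_d}-$ and $G(B_d)\cong\Hom_{P_d}(T_d,G(T_d))$.
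\end{proof}

\subsection{Periodicity for permutation modules}
Regard $W_N$ as a subset of $W_n$ by appending $q$ ones. Since $m<q$, it consists of all the words in $W_n$ that are constant on $Q$, that is, of the $A$-fixed points. Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:fixed}
T_n=T_N\oplus\Bbbk[W_n\setminus W_N],
\end{equation}
where $z$ kills the first summand and the second is $R$-free. By Section~\ref{ss:shift}, $\Phi(T_n)=T_N$, and $\Phi$ sends a matrix in $P_n$ to its submatrix indexed by $W_N\times W_N$.

\begin{prop}\label{prop:perm}
The map $\Phi:P_n\to P_N$ is an isomorphism of quasi-hereditary algebras, and sends $\xi_\alpha$ to $\xi_{\alpha^-}$.
\end{prop}

\begin{proof}
The indicator matrices of the $S_d$-orbits on $W_d\times W_d$ form a basis of $P_d$, the double coset basis. The orbit of a pair of words is determined by how often each pair of letters occurs in a common position. For two words in $W_n$, the pair $(1,1)$ occurs at least $n-2m\geq q$ times. Hence each $S_n$-orbit meets $W_N\times W_N$ in exactly one $S_N$-orbit, and the algebra homomorphism $\Phi$ matches the two bases.

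In particular $\Phi(\xi_\alpha)=\xi_{\alpha^-}$. The label of a simple module is the most dominant $\alpha$ for which $\xi_\alpha$ acts nontrivially. So the induced bijection of labels is $\lambda\mapsto\lambda^-$, which is an isomorphism of posets.
\end{proof}

From now on we write $P$ for both algebras. Thus $T_n$ and $T_N$ are tilting modules over the same algebra.

\section{Periodicity}\label{s:period}

The decomposition \eqref{eq:fixed} is not $P$-stable in general. We show that it can be replaced by one that is.

\subsection{Complexes of tilting modules}
The following lemma is a standard dimension shift.

\begin{lemma}\label{lem:split}
Let $C^\bullet$ be a possibly unbounded complex over a quasi-hereditary algebra, with boundaries $I^i$, cycles $Z^i$ and cohomology $H^i$. If all $C^i$ and $H^i$ are tilting, then the inclusions $I^i\subseteq Z^i\subseteq C^i$ split.
\end{lemma}

\begin{proof}
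Let $\Delta$ be standard and $j\geq1$. By (Q2), the exact sequences
\begin{equation}\label{eq:ses}
0\to Z^i\to C^i\to I^{i+1}\to0,\qquad0\to I^i\to Z^i\to H^i\to0
\end{equation}
give
\[
\Ext^j(\Delta,I^{i+1})\cong\Ext^{j+1}(\Delta,Z^i)\cong\Ext^{j+1}(\Delta,I^i).
\]
Iterating past the global dimension shows that these groups vanish. Dually, for costandard $\nabla$, the groups
\[
\Ext^j(I^i,\nabla)\cong\Ext^{j+1}(C^i/I^i,\nabla)\cong\Ext^{j+1}(I^{i+1},\nabla)
\]
vanish. So every $I^i$ is tilting, and hence so is every $Z^i$. The sequences \eqref{eq:ses} now split by (Q2).
\end{proof}

\subsection{The idempotent}

\begin{prop}\label{prop:key}
There is a unital algebra homomorphism $\Bbbk\times\End_\Bbbk(R)\to B_n$ that sends $(0,z)$ to $z$.
\end{prop}

\begin{proof}
Consider the complex of $P$-modules
\[
\cdots\longrightarrow T_n\xrightarrow{\ z\ }T_n\xrightarrow{z^{p-1}}T_n\xrightarrow{\ z\ }T_n\longrightarrow\cdots.
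\]
By \eqref{eq:fixed} and Section~\ref{ss:shift}, the natural map $\ker z/\im z^{p-1}\to\ker z^{p-1}/\im z$ is an isomorphism, and both sides are the tilting module $T_N$. Lemma~\ref{lem:split} therefore provides $P$-submodules $X$ and $Y$ with
\[
\ker z=X\oplus\im z^{p-1},\qquad T_n=Y\oplus\ker z^{p-1}.
\]
It follows that $T_n=X\oplus Y\oplus zT_n$. Since $z$ is nilpotent and $zX=0$, the natural map of $P\otimes R$-modules
\[
X\oplus(Y\otimes R)\longrightarrow T_n
\]
is onto. It is bijective because the Jordan blocks of $z$ have sizes $1$ and $p$, and are counted by $\dim X$ and $\dim Y$ respectively.

Now let $\Bbbk$ act on $X$, and let $\End_\Bbbk(R)$ act on the second factor of $Y\otimes R$. This gives the required homomorphism into $\End_P(T_n)$, which equals $B_n$ by Lemma~\ref{lem:double}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}(1)}
Let $e\in B_n$ be the image of $(1,0)$, and let $V\in\cS_n$. Then $z$ kills $eV$. The complement $(1-e)V$ is a module over the matrix algebra $\End_\Bbbk(R)$, so it is $R$-free. By Section~\ref{ss:shift},
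\[
\Phi(V)\cong eV
\]
naturally in $V$, and $g\in S_N$ acts on the right side as $ege$. Taking $V=T_n$ gives an isomorphism of $P$-modules $eT_n\cong T_N$. Hence
\[
eB_ne=\End_P(eT_n)\cong\End_P(T_N)=B_N,\qquad ege\mapsto g.
\]
So $\Phi$ restricts to the exact functor $V\mapsto eV$ from $B_n$-modules to $eB_ne$-modules, that is, from $\cS_n$ to $\cS_N$.

By Proposition~\ref{prop:perm}, $\Phi$ sends $M^\lambda$ to $M^{\lambda^-}$ and matches the double coset bases. The sets $\Lambda_d$ are upward closed, so Section~\ref{ss:james} describes $S^\lambda$ and $D^\lambda$ through kernels and images of these basis maps. Exactness gives $\Phi(S^\lambda)\cong S^{\lambda^-}$ and $\Phi(D^\lambda)\cong D^{\lambda^-}$.

An idempotent truncation is an equivalence exactly when it kills no simple module. The simple $B_n$-modules are the composition factors of $T_n$, namely the $D^\lambda$ with $\lambda\in\Lambda_n$ $p$-regular. For such $\lambda$, the partition $\lambda^-$ can be $p$-singular only if $\lambda_1-q=\lambda_2>0$. Since
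\[
\lambda_1-q\geq N-m\geq m\geq\lambda_2,
\]
this forces $N=2m>0$ and $\lambda^-=(m,m)$, which is $p$-singular only for $p=2$. \qed

\section{Periodicity for other OTI functors}\label{s:other}

\subsection{Proof of Theorem~\ref{C}(1)}
Put $G=\Phi_\varphi$ and $G'=\Phi\boxtimes\varphi(\one)$, regarded as functors on $\cS_n$. The second is exact. A word in $W_n\setminus W_N$ is not constant on $Q$, so its stabilizer in $H$ is not transitive. Hence $\varphi$ kills the second summand of \eqref{eq:fixed}, and $G(T_n)\cong G'(T_n)$ compatibly with $P$. Thus $G\cong G'$ on the category $\operatorname{add}T_n$ of summands of sums of copies of $T_n$.

Suppose that $r=1$, so that $R=\Bbbk A$. The algebra $\Bbbk\times\End_\Bbbk(R)$ is semisimple, so every short exact sequence in $\cS_n$ splits over $A$ by Proposition~\ref{prop:key}. It then splits over $H$, in which $A$ is a Sylow subgroup. Therefore $G$ is exact, and $G\cong G'$ by Corollary~\ref{cor:modules}.

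Now let $r$ be arbitrary and $\varphi$ semi-exact. We adapt the use of resolutions in \cite[\S8.3]{OTI}. First we attach to $V\in\cS_n$ a bounded complex $C^\bullet$ in $\operatorname{add}T_n$ whose only cohomology is $V$, in degree $0$.

Choose a tilting $P$-module $X$ having $T_n$ and all indecomposable tilting modules as summands, and let $f\in\widetilde B=\End_P(X)$ project onto $T_n$. The Ringel dual $\widetilde B$ is quasi-hereditary \cite[Appendix A4]{Don1}. So $\widetilde Bf\otimes_{B_n}V$ has a finite projective resolution, which has the form $\Hom_P(X^\bullet,X)$ with $X^\bullet$ a complex of tilting modules. Multiplying by $f$ shows that $\Hom_P(X^\bullet,T_n)$ resolves $V$. Let $J^\bullet\to X^\bullet$ be a bounded projective resolution, and put $C^\bullet=\Hom_P(J^\bullet,T_n)$. This has the same cohomology, because $\Ext^{>0}_P(X^i,T_n)=0$. Each step is functorial up to homotopy.

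The complex $G(C^\bullet)\cong G'(C^\bullet)$ is exact outside degree $0$, where its cohomology is $G'(V)$. Consider the sequences $0\to Z^i\to C^i\to I^{i+1}\to0$, in which $Z^i=I^i$ for $i\neq0$.

Let $i<0$, and suppose that $G(I^i)$ maps isomorphically onto the boundaries of $G(C^\bullet)$. Then $G$ preserves the monomorphism in the $i$th sequence, hence the whole sequence. So $G(I^{i+1})$ also maps isomorphically onto the boundaries. Dually, let $i\geq0$, and suppose that $G(Z^{i+1})$ maps isomorphically onto the cycles. Then $G$ preserves the epimorphism in the $i$th sequence, so $G(Z^i)$ also maps isomorphically onto the cycles.

By induction from both ends, $G(I^0)$ and $G(Z^0)$ are the boundaries and cycles in degree $0$. Semi-exactness, applied to $0\to I^0\to Z^0\to V\to0$, now gives $G(V)\cong H^0(G(C^\bullet))\cong G'(V)$, naturally in $V$. \qed

\begin{remark}
For $r=1$, non-transitive subgroups of $H$ have order prime to $p$. Modules induced from them are projective, and so have all their summands of dimension divisible by $p$. Thus the semisimplification of $\Rep H$ is a CF functor, and Theorem~\ref{C}(1) applies to it.
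\end{remark}

\subsection{Proof of Theorem~\ref{C}(2)}
Let $\pi:M^{(n-p,1^p)}\to M^{(n-p,p)}$ send a tuple of $p$ distinct points to its underlying set. Let $\omega$ be the sum of all $p$-subsets, and put $V=\pi^{-1}(\Bbbk\omega)$. This is the kernel of a map $M^{(n-p,1^p)}\oplus M^{(n)}\to M^{(n-p,p)}$, so it lies in $\cS_n$. Define $\pi_Q,\omega_Q,V_Q$ in the same way, using only the points of $Q$.

We first show that $V_Q$ is a summand of $V|_H$. Consider the tuples that consist of a nonempty increasing list of points outside $Q$, followed by some number $j<p$ of points in $Q$. Let $w$ be their sum, with weights $1/j!$. Then $w$ is $S_q$-invariant and $\pi(w)=\omega-\omega_Q$. So the coordinate projection $V\to V_Q$ has the equivariant section $v\mapsto v+cw$, where $\pi_Q(v)=c\,\omega_Q$.

Since $q>p$, we have
\[
\dim V_Q=(p!-1)\binom qp+1\equiv1\pmod p.
\]
Hence $V_Q|_H$ has an indecomposable summand of dimension prime to $p$. It remains to show that no summand is trivial.

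Let $v\in V_Q$ be $A$-invariant. An orbit $O$ of $g_1$ in $Q$ is a $p$-subset whose orderings are permuted freely by $g_1$. So the coefficient of $O$ in $\pi_Q(v)$ is zero, and therefore $v\in\ker\pi_Q$. As $A$ fixes no $p$-subset of $Q$, the source and target of the surjection $\pi_Q$ are $R$-free by Lemma~\ref{lem:free}. Its kernel is then $R$-free too. Now $zv=0$ forces $v\in zV_Q$, so $v$ cannot span a nonzero direct summand. \qed

\begin{remark}
For $q=4$, the module $V_Q$ is the $7$-dimensional span of the tournaments on four points, each written as the sum of its arcs. The argument in \cite{OTI} breaks down in the proof of Lemma~8.2.1 there. A surjection of complexes with contractible kernel is taken to be a homotopy equivalence, which requires a termwise splitting.
\end{remark}

\section{Heisenberg actions and the proof of Theorem~\ref{B}}\label{s:heis}

\subsection{The Heisenberg category}
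We use Brundan's presentation \cite{Bru} of the monoidal category $\Heis_k$, $k\in\mathbb Z$. It has generating objects $E,F$ and generating morphisms
\[
x:E\to E,\qquad\tau:E^2\to E^2,\qquad\eta:\one\to FE,\qquad\epsilon:EF\to\one.
\]
Here $\tau$ is an involution satisfying the braid relation, $\tau\circ xE=Ex\circ\tau+1$, and $\eta,\epsilon$ are the unit and counit of an adjunction. Let $\sigma=FE\epsilon\circ F\tau F\circ\eta EF$ be the mate of $\tau$. Finally, one adjoins the entries of an inverse to
\begin{align*}
(\sigma,\ \epsilon\circ x^jF)_{0\leq j<k}&:EF\to FE\oplus\one^{\oplus k}&&\text{if }k\geq0,\\
(\sigma,\ Fx^j\circ\eta)_{0\leq j<-k}&:EF\oplus\one^{\oplus(-k)}\to FE&&\text{if }k<0.
\end{align*}
The second adjunction between $E$ and $F$ is built from these morphisms.

A \emph{Heisenberg action} is a monoidal functor from $\Heis_k$ to the endofunctors of $\Cs$. Given a functor $\Psi$ between two actions, isomorphisms $\zeta_E:\Psi E\to E\Psi$ and $\zeta_F:\Psi F\to F\Psi$ yield an isomorphism $\zeta_W:\Psi W\to W\Psi$ for each word $W$ in $E,F$. We call $\Psi$ a \emph{morphism of actions} if $\zeta$ is natural with respect to all morphisms of $\Heis_k$. This includes the four conditions of \cite[\S5.3]{OTI}.

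\subsection{The Mackey decomposition}
Let $s_i\in S_\ell$ act on $E^\ell$ by $\tau$ in positions $i,i+1$, counted from the left. The cycle $\tau_\ell=s_1\cdots s_\ell:E^\ell E\to EE^\ell$ is $S_\ell$-equivariant. Hence so is the mate $\sigma_\ell:E^\ell F\to FE^\ell$ of $\tau_\ell^{-1}$. The adjunction identities give $\sigma_\ell=\sigma_{\ell-1}E\circ E^{\ell-1}\sigma$ and
\begin{equation}\label{eq:mate}
F\tau_\ell\circ\sigma_\ell E\circ E^\ell\eta=\eta E^\ell,\qquad
\epsilon E^\ell\circ E\sigma_\ell\circ\tau_\ell F=E^\ell\epsilon.
\end{equation}

\begin{lemma}\label{lem:mackey}
Let $\ell\geq1$ and $I=\Ind_{S_{\ell-1}}^{S_\ell}(E^{\ell-1})^{\oplus|k|}$. Then $\sigma_\ell$ is the first component of an $S_\ell$-equivariant isomorphism
\[
E^\ell F\to FE^\ell\oplus I\quad(k\geq0),\qquad\text{or}\qquad E^\ell F\oplus I\to FE^\ell\quad(k<0).
\]
\end{lemma}

\begin{proof}
Reversing both composition and tensor product, and replacing $x$ by $-x$, exchanges the presentations for $k$ and $-k$. This swaps $\eta$ with $\epsilon$ and fixes $\sigma_\ell$. So we may assume $k\geq0$.

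Put $c=(\epsilon\circ x^jF)_{0\leq j<k}:EF\to\one^{\oplus k}$. The map $E^{\ell-1}c$ is $S_{\ell-1}$-equivariant. Frobenius reciprocity turns it into an $S_\ell$-equivariant map $E^\ell F\to I$, with components
\[
d_i=E^{\ell-1}c\circ(s_{\ell-1}\cdots s_i)F\qquad(1\leq i\leq\ell).
\]
We prove by induction that $\rho_\ell=(\sigma_\ell,d_1,\dots,d_\ell)$ is invertible. For $\ell=1$ this is the defining relation.

We have $\epsilon E\circ E\sigma=E\epsilon\circ\tau F$ by \eqref{eq:mate}, and $\tau\circ x^jE=Ex^j\circ\tau+\sum_{a+b=j-1}x^aE\circ Ex^b$. Together these give
\begin{equation}\label{eq:row}
cE\circ E\sigma=Ec\circ\tau F+\gamma\circ Ec
\end{equation}
for some $\gamma\in\End(E^{\oplus k})$. For $\ell\geq2$, consider the isomorphism $(\rho_{\ell-1}E\oplus1)\circ E^{\ell-1}\rho_1$. Its first component is $\sigma_\ell$ and its last is $d_\ell$. For $i<\ell$, put $w=s_{\ell-2}\cdots s_i\in S_{\ell-1}$. By \eqref{eq:row}, the component with index $i$ is
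\[
E^{\ell-2}(cE\circ E\sigma)\circ wEF=d_i+E^{\ell-2}\gamma\circ w^{\oplus k}\circ d_\ell.
\]
Subtracting multiples of the last row therefore turns this isomorphism into $\rho_\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
A module induced from $S_{q-1}$ to $S_q$ restricts to $H$ as a sum of modules induced from point stabilizers. So $1\boxtimes\varphi$ kills every object induced from $S_{q-1}$. Define
\[
\zeta_E=(1\boxtimes\varphi)(\tau_q),\qquad\zeta_F=(1\boxtimes\varphi)(\sigma_q).
\]
The first is invertible because $\tau_q$ is, and the second by Lemma~\ref{lem:mackey}.

The morphisms for which $\zeta$ is natural are closed under linear combinations, composition, tensor products and inversion of matrices. So it suffices to check $\eta,\epsilon,\tau$ and $x$. For the first three, naturality holds even before applying $\varphi$. For $\eta$ and $\epsilon$ it is \eqref{eq:mate}. For $\tau$ it says that moving the last two factors of $E^{q+2}$ to the front conjugates $s_{q+1}$ to $s_1$.

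For $x$, repeated use of $\tau\circ xE\circ\tau=Ex+\tau$ gives
\[
\tau_q^{-1}\circ xE^q\circ\tau_q-E^qx=\sum_{i=1}^q(i,q+1)=\sum_{g\in S_q/S_{q-1}}gs_qg^{-1}.
\]
The right side is a relative trace, so it factors equivariantly through $\Ind_{S_{q-1}}^{S_q}E^{q+1}$. Hence $1\boxtimes\varphi$ kills it. This proves (1).

For (2) we count as in \cite[\S5.7]{OTI}. Let $M\in\Cs$, and put $K_i=\ker z\cap\im z^{i-1}\subseteq E^pM$. The simple objects $L_1,\dots,L_{p-1}$ of $\Ver_p$ are the images of the Jordan blocks of those sizes, so $\dim L_i=i$ and $\Phi_\varphi(M)=\bigoplus_{i<p}(K_i/K_{i+1})\boxtimes L_i$. Since $[K_i]=[\im z^{i-1}]-[\im z^i]$,
\[
[E^pM]=\sum_{i=1}^p[K_i]=\sum_{i=1}^pi\,[K_i/K_{i+1}].
\]
The term with $i=p$ vanishes modulo $p$, which proves (2). \qed

\subsection{Proof of Theorem~\ref{A}(2)}
Restriction $E$ and induction $F$ define a Heisenberg action on $\bigoplus_n\Rep S_n$, in which $x$ acts by Jucys--Murphy elements up to sign. The Chevalley functors of the $\widehat{\mathfrak{sl}}_p$-action are the generalized eigenspaces of $x$ on $E$ and of its mate on $F$; see \cite{BSW}. By Lemma~\ref{lem:free}, both functors in Theorem~\ref{A} have the form $\Phi_\varphi$. By Theorem~\ref{B}(1) they are morphisms of this action, and so commute with the Chevalley functors compatibly with their structure maps. \qed

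\end{document}
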